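# Noether's inequality for the Chern numbers of log surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,\Delta)$ be a projective log canonical surface such that $\Delta$ is reduced, possibly zero, and $K_X+\Delta$ is ample. We prove that its orbifold Euler number is smaller than $12(K_X+\Delta)^2+46$ and that both constants are optimal. No assumption is made on the number of singular points or on their indices. We also show that the classical inequality $c_2\le 5c_1^2+36$ remains true unless the surface carries one of three special fibrations.

## 1. Main result

### 1A. Statements and corollaries.

All varieties are complex, and $e$ denotes the topological Euler characteristic. The Chern numbers of a smooth minimal surface of general type satisfy
$$\tfrac13c_1^2\le c_2\le 5c_1^2+36 .$$
The first inequality, due to Bogomolov, Miyaoka and Yau, holds for singular and open surfaces once $c_2$ is replaced by the orbifold Euler number [Sak80, Kob85, Lan03]. The problem of extending the second one, Noether's inequality, goes back to the work of Sakai, Tsunoda and Zhang [Sak80, TZ92, Zha92]. We solve it for log canonical surfaces with reduced boundary.

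**Definition 1.1.** A *minimal log surface of general type* is a log canonical pair $(X,\Delta)$, where $X$ is a normal projective surface and $\Delta$ is a reduced divisor, possibly zero, such that $K_X+\Delta$ is nef and big and its pullback to the minimal resolution is positive on every $(-1)$-curve. We put
$$v=(K_X+\Delta)^2,\qquad e_{\rm orb}=e\big(X\setminus(\Delta\cup\operatorname{Sing}X)\big)+\sum_p\frac1{|\pi_1^{\rm loc}(X,p)|},$$
where $p$ runs over the quotient singular points of $X\setminus\Delta$.

The condition on $(-1)$-curves is automatic if $K_X+\Delta$ is ample, so all normal stable surfaces are included. It cannot be dropped, because blowing up a general point of $\Delta$ preserves $v$ and increases $e_{\rm orb}$.

**Theorem 1.2.** *Every minimal log surface of general type satisfies*
$$e_{\rm orb}<12v+46 .$$
*There is a sequence of surfaces with $\Delta=0$, $K_X$ ample and one cyclic quotient singularity, for which $v\to\infty$ and $e_{\rm orb}-12v\to46$.*

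Let $\pi\colon Y\to X$ be the minimal resolution and let $D$ be the reduced preimage of $\Delta\cup\operatorname{Sing}X$. A fibration of $Y$ over a curve has *type* $(g,d)$ if its general fiber $\Phi$ has genus $g$ and $D\cdot\Phi=d$.

**Theorem 1.3** (Surfaces beyond the Noether line). *Assume that a minimal log surface of general type satisfies $e_{\rm orb}>5v+36$. Then one of the following holds:*

(a) *$\kappa(Y)=1$ and $Y$ has a fibration of type $(1,1)$;*

(b) *$\kappa(Y)=1$, $Y$ has a fibration of type $(1,2)$, and $e_{\rm orb}<6v+44$;*

(c) *$Y$ has a fibration of type $(0,3)$.*

*Cases* (a) *and* (b) *occur, and both constants in* (b) *are optimal.*

We do not decide whether case (c) occurs. The bounds obtained for each Kodaira dimension are collected in Table 1.

**Corollary 1.4** (Geometric consequences).

(a) *(Chern ratios) The ratio $e_{\rm orb}/v$ is bounded on the class of all minimal log surfaces of general type.*

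(b) *(Open surfaces) Let $U$ be a smooth surface of log general type with logarithmic volume $\operatorname{vol}(U)$. If no closed irreducible curve in $U$ has positive Euler characteristic, then $e(U)<12\operatorname{vol}(U)+46$.*

(c) *(Curvature) Let $X$ be a projective surface with quotient singularities and $K_X$ ample. Its orbifold Kähler–Einstein metric with $\operatorname{Ric}=-g$ satisfies $\int_X|\mathrm{Rm}|^2<48\operatorname{Vol}(X,g)+368\pi^2$, where $|\mathrm{Rm}|^2=\frac14R_{ijkl}R^{ijkl}$.*

(d) *(Smooth pairs) If $(X,\Delta)$ is a minimal log surface of general type with $X$ smooth and $\kappa(X)\ge0$, then $e(X\setminus\Delta)\le12v+24$.*

### 1B. Related results in the literature.

The closest earlier result is due to Zhang [Zha92]. For pairs as in Corollary 1.4(d) with a nonzero simple normal crossing boundary, he deduced from [Sak80] that $e(X\setminus\Delta)\le15v+24$. He improved this to $9v+18$ when $|K_X+\Delta|$ maps $X$ onto a surface. In that setting $K_X+\Delta$ is Cartier. We know of no earlier linear bound valid for arbitrary index. Alexeev's boundedness theorem [Ale94] bounds $e_{\rm orb}$ for stable surfaces of each fixed volume, but the set of volumes has accumulation points.

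Inequalities between $v$ and the geometric genus are proved in [TZ92, LR16, Che]. The surfaces with $d=1$ in Example 4.3 are known from that problem, see [Che]. For singular surfaces such inequalities do not directly bound $e_{\rm orb}$, because the local corrections to Noether's formula are unbounded. For instance, a point of type $\frac1n(1,1)$ adds $n-6+\frac5n$ to $12\chi(\mathcal O_X)-K_X^2$.

We combine Noether's formula with the divisor $2K_Y+D$ and split the remainder into local contributions. This technique was used for rational cuspidal curves by Palka [Pal19] and by Palka and Pełka [PP20]. Intersections of the boundary with total transforms of exceptional curves were used by Rana and Urzúa [RU19] to bound T-singularities.

### 1C. Outline of the proof.

In Section 2 we write Noether's formula as
$$e_{\rm orb}=12\chi(\mathcal O_Y)+v-K_Y\cdot(2K_Y+D)+\Omega,$$
where $\Omega$ is a sum of local terms. When $Y$ is blown down, each step changes $K\cdot(2K+D)$ in the unfavorable direction by at most one, but we have no control over the number of steps. In Section 3 we show that $\Omega$ compensates for all of them, up to an error measured by $K_X+\Delta$. The main tool is the concavity of log discrepancies over a node of the boundary. In Section 4 we apply this to the minimal model of $Y$ if $\kappa(Y)\ge0$, and to an adjoint minimal model otherwise. Corollary 1.4 is proved in Section 5.

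## 2. Preliminaries

### 2A. The minimal resolution.

We fix $(X,\Delta)$ as in Definition 1.1. A *node* is an ordinary double point of a curve.

**Notation 2.1.** Put $K=K_Y$, $\chi=\chi(\mathcal O_Y)$ and
$$P=\pi^*(K_X+\Delta)=K+B,\qquad A=D-B=\sum_C a_CC,\qquad N=2K+D=K+P+A,$$
where $C$ runs over the irreducible components of $D$. We call the log discrepancy $a_C$ the *weight* of $C$. A connected component $G$ of $D$ is *of quotient type* if all its weights are positive. These are exactly the preimages of the quotient singular points of $X\setminus\Delta$. We write $n(G)$ for the order of the corresponding local fundamental group.

**Lemma 2.2** (Properties of weights).

(a) *The curve $D$ has only nodes and $0\le B\le D$.*

(b) *The components of positive weight are $\pi$-exceptional smooth rational curves with $C^2\le-2$, and their dual graph is a forest. In particular, $P\cdot A=0$.*

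(c) *If $a_C>0$ then $a_C\le 2/(K\cdot C+2)$.*

(d) *If $G$ is of quotient type and $C\subseteq G$ then $a_C\ge1/n(G)$. If $G$ is a chain and $C$ is its end, then $n(G)$ is the determinant of minus the intersection matrix of $G$, and $a_C=(q+1)/n(G)$. Here $q$ is the same determinant for $G-C$, with $q=1$ if $G=C$.*

**Proof.** Parts (a) and (b) follow from the classification of log canonical surface singularities with reduced boundary [KM98, §4.1]. For (c) note that
$$0=P\cdot C\ge K\cdot C+(1-a_C)C^2=a_C(K\cdot C+2)-2.$$
The first part of (d) holds because $n(G)K_X$ is Cartier near $\pi(G)$. The second is the standard formula for cyclic quotient singularities. ∎

**Lemma 2.3** (Noether's formula). *We have*
$$e_{\rm orb}=12\chi+v-K\cdot N+\Omega,\tag{2.1}$$
*where*
$$\Omega=\sum_{\text{nodes of }D}(a+a'-1)-2\sum_Ca_C+\sum_G\frac1{n(G)}.$$
*Here $a,a'$ are the weights of the two branches at a node, and $G$ runs over the connected components of quotient type.*

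**Proof.** Let $\nu$ be the number of nodes of $D$. We have $e(Y)=12\chi-K^2$ and $e(D)=\nu-(K+D)\cdot D$, hence
$$e(Y\setminus D)=12\chi+(K+D)^2-K\cdot N-\nu .$$
Since $P\cdot A=0$, we get $(K+D)^2=v+A\cdot(K+D)$. If $a_C>0$ then $C\cdot(K+D)+2$ is the number of nodes of $D$ on $C$. The formula follows. ∎

### 2B. Contractions.

Let $\sigma\colon Y\to S$ be a birational morphism onto a smooth projective surface. Decompose it into blowups $Y=Y_r\to\dots\to Y_0=S$. Let $p_i\in Y_{i-1}$ be the center of the $i$-th blowup, $\varepsilon_i\subseteq Y_i$ its exceptional curve, and $E_i$ the total transform of $\varepsilon_i$ on $Y$. Denote by $D_i$, $B_i$ the direct images of $D$, $B$ on $Y_i$. We call $D_i$ the *boundary* of $Y_i$. Put
$$m_i=P\cdot E_i,\qquad I=\{i: N\cdot E_i<0\}.$$

**Lemma 2.4** (The centers of $\sigma$). *For every $i$ we have $m_i>0$, and $p_i$ is a singular point of $D_{i-1}$. Moreover, $i\in I$ if and only if $p_i$ is a double point of $D_{i-1}$ and $\varepsilon_i\subseteq D_i$. In this case $N\cdot E_i=-1$ and the proper transform of $\varepsilon_i$ has positive weight.*

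**Proof.** The divisor $E_i$ contains a $(-1)$-curve, so $m_i>0$. Let $b_i\ge0$ and $\delta_i\in\{0,1\}$ be the coefficients of $\varepsilon_i$ in $B_i$ and $D_i$, and let $\mu_i=\operatorname{mult}_{p_i}D_{i-1}$. Then
$$0<m_i=\operatorname{mult}_{p_i}B_{i-1}-1-b_i\le\mu_i-1-b_i .$$
Thus $\mu_i\ge2$, and $b_i<1$ if $\mu_i=2$. Finally, $N\cdot E_i=\mu_i-2-\delta_i$. ∎

## 3. The local contributions

This section is devoted to the following inequality.

**Proposition 3.1.** *For every $\sigma$ as in Section 2B,*
$$\Theta:=\Omega+\sum_{i\in I}(1-m_i)\le0 .$$

Call a center $p_i$ *nodal* if it is a node of $D_{i-1}$. By Lemma 2.4, every center infinitely near to a nodal one is nodal. We may therefore blow up the non-nodal centers first. This gives a factorization $Y\to Y'\to S$ in which the centers of $Y\to Y'$ are exactly the nodal ones. The boundary $D'$ of $Y'$ has only nodes, because any other singular point would persist on $D$.

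The components of $D'$, and their proper transforms on $Y$, will be called *core components*. A curve contracted by $Y\to Y'$ and not contained in $D$ will be called a *bridge*.

### 3A. Nodal centers.

Each summand of $\Theta$ is attached to a node of $D$, a component of $D$, a connected component of quotient type, or a center. For a node $x$ of $D'$ let $\omega_x$ be the sum of the summands attached to objects lying over $x$. Let $\alpha,\alpha'$ be the weights of the branches at $x$. If $x$ is not a center then
$$\omega_x=\alpha+\alpha'-1 .\tag{3.1}$$

Assume that $x$ is a center. In analytic coordinates whose axes are the two branches, all blowups over $x$ are toric. Hence the fiber over $x$ is a chain, whose curves correspond to primitive vectors in the positive quadrant. The branches of weights $\alpha$ and $\alpha'$ correspond to $(1,0)$ and $(0,1)$.

When a bridge is created, it contains no singular point of the boundary, so it is never blown up. Thus it is a $(-1)$-curve on $Y$ and both its neighbors lie in $D$. The other curves over $x$ have positive weights by Lemma 2.4, so they are orthogonal to $P$ and are not $(-1)$-curves. In particular, *there is a bridge over every center $x$*.

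If the first curve created over $x$ is a bridge, then it is the whole fiber and $\omega_x=0$. The next lemma treats the remaining case.

**Lemma 3.2** (The contribution of a node). *Assume that $x$ is a center and that the first curve created over it is not a bridge. Let $(u_j,w_j)$, $0\le j\le k$, be the vectors of the bridges over $x$, ordered from $(0,1)$ toward $(1,0)$. Put $n_j=u_jw_{j-1}-u_{j-1}w_j$. Then:*

(a) *$u_0<\dots<u_k$, $\ w_0>\dots>w_k$, and $\alpha u_j+\alpha'w_j\le1$ for all $j$;*

(b) $\displaystyle\omega_x\le\alpha+\alpha'-1+\sum_{j=1}^k\frac1{n_j}\le0$.

**Proof.** (a) Define a function $\varphi$ on the quadrant as follows. On the vector of a component of $D$ it equals the weight, on the vector of a bridge it equals $1$, and it is linear on each cone of the fan. Let $C$ be a curve over $x$ with vector $\rho$, and let $\rho',\rho''$ be the vectors of its neighbors. Then $\rho'+\rho''=s\rho$, where $s=-C^2$, and
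$$P\cdot C=s\varphi(\rho)-\varphi(\rho')-\varphi(\rho'').\tag{3.2}$$
Hence $\varphi$ is concave, and it fails to be linear exactly along the rays of the bridges. Concavity gives $\alpha u_j+\alpha'w_j\le\varphi(u_j,w_j)=1$.

On the cone between two consecutive bridges write $\varphi(u,w)=\xi u+\eta w$. This linear function is strictly greater than $\varphi$ on the rest of the quadrant. Therefore $\xi>\alpha\ge0$ and $\eta>\alpha'\ge0$. Since it equals $1$ on both bridges, we get $u_{j-1}<u_j$ and $w_{j-1}>w_j$.

(b) The connected components of $D$ lying over $x$ are the $k$ chains between consecutive bridges. They are of quotient type, with orders $n_1,\dots,n_k$.

Let $\ell$ be the number of components of $D$ over $x$. It is also the number of $i\in I$ with $p_i$ over $x$. The fiber together with the two branches has $\ell+k+2$ double points, and $2k+2$ of them lie on bridges. So $D$ has $\ell-k$ nodes over $x$. By (3.2), the weights of the two neighbors of a bridge $L$ add up to $1-P\cdot L$. Summing over the nodes, components and bridges over $x$, we get
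$$\sum(a+a')-2\sum a_C=\alpha+\alpha'-(k+1)+\sum_LP\cdot L .$$
Consequently,
$$\omega_x=\alpha+\alpha'-1+\sum_{j=1}^k\frac1{n_j}+\sum_LP\cdot L-\sum_{i\in I,\ p_i\text{ over }x}m_i .$$
The center of each bridge is in the first infinitesimal neighborhood of a unique center $p_i$ over $x$. We have $i\in I$, and the bridge is a component of $E_i$. As $P$ is nef, $\sum_LP\cdot L\le\sum m_i$. This proves the first inequality.

By (a) we have $u_j\ge j+1$ and $w_j\ge k-j+1$, so
$$n_j\ge(u_{j-1}+1)(w_j+1)-u_{j-1}w_j=u_{j-1}+w_j+1\ge k+2 .$$
Adding the inequalities $\alpha u_j+\alpha'w_j\le1$ for $j=0$ and $j=k$ gives $(k+2)(\alpha+\alpha')\le2$. Thus
$$\sum_{j=1}^k\frac1{n_j}\le\frac k{k+2}\le1-\alpha-\alpha'. \qquad ∎$$

### 3B. Other double points.

If $i\in I$ and $p_i$ is not nodal, we call the proper transform of $\varepsilon_i$ a *leaf*. Leaves are core components and have positive weights.

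**Lemma 3.3** (Position of leaves). *A leaf $C\subseteq Y'$ is a $(-2)$- or a $(-3)$-curve and contains at most one node of $D'$. If there is such a node, the second component through it is not a leaf. Distinct leaves which are $(-3)$-curves have no common neighbor in $D'$.*

**Proof.** Near $p_i$ the boundary is given by $y^2=z^{h+1}$ with $h\ge2$. Its proper transform meets $\varepsilon_i$ in one point. That point is a singular point of $D_i$ and is not a node, so it is blown up by $Y'\to S$. Let $\varepsilon'$ be the resulting curve. By Lemma 2.4, no other point of $\varepsilon_i$ is a center.

Assume $h\ge3$. Then $\varepsilon'$ comes from a triple point of the boundary. The proper transform of $\varepsilon_i$ is a $(-2)$-curve which meets $\varepsilon'$ transversally and meets no other boundary component. It contains no further non-nodal center.

Assume $h=2$. Then $\varepsilon'$ and the proper transforms of $\varepsilon_i$ and of the cuspidal branch pass through one point, with distinct tangents. There are two cases.

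- If $\varepsilon'$ is not in the boundary, this point is a node. Then $C$ is a $(-2)$-curve on $Y'$. Its neighbor is singular on $Y_{i-1}$, so it is not $\sigma$-exceptional.
- If $\varepsilon'$ is in the boundary, this point is a triple point, and it is blown up to a curve $\varepsilon''$. Then $C$ is a $(-3)$-curve on $Y'$, and its only possible neighbor in $D'$ is the proper transform of $\varepsilon''$.

A curve coming from a triple point is not a leaf. Since $\varepsilon''$ determines $p_i$, the last assertion follows too. ∎

Let $C$ be the leaf coming from $p_i$. We define $\tau_C$ as the sum of the following summands of $\Theta$:

- $1-m_i$ and $-2a_C$;
- $\omega_x$, if $C$ contains a node $x$ of $D'$;
- $1/n(G)$, if the connected component $G$ of $D$ containing $C$ has no other core component.

**Lemma 3.4** (The contribution of a leaf). *If $C$ is a $(-3)$-curve on $Y'$ and has a neighbor in $D'$ of weight $\alpha'$, then $\tau_C\le\alpha'$. In all other cases $\tau_C\le0$.*

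**Proof.** Put $\alpha=a_C$ and let $-s$ be the self-intersection number of $C$ on $Y'$, so $s\in\{2,3\}$. If $C$ has no neighbor then $G=C$, $n(G)=s$ and $\alpha=2/s$. Hence $\tau_C\le1-3/s\le0$.

Assume that $C$ has a neighbor of weight $\alpha'$, meeting it at $x$. For the direct image $P'$ of $P$ on $Y'$ we have
$$m_i\ge P'\cdot C=s\alpha-1-\alpha'.\tag{3.3}$$

Consider the case when $x$ is not a center. Then $P'\cdot C=P\cdot C=0$, and (3.1) gives $\tau_C\le\alpha'-\alpha\le\alpha'$. If $s=2$ then $\alpha=\frac12(1+\alpha')\ge\alpha'$, so $\tau_C\le0$.

From now on let $x$ be a center. There is a bridge over $x$, so $P'\cdot C>0$ and $s\alpha>1$. The divisor $G$ is the chain consisting of $C$ and of the curves between $C$ and the nearest bridge. It is of quotient type. Write $n=n(G)$ and $\alpha=(q+1)/n$ as in Lemma 2.2(d). On $Y$ we have $C^2\le-s-1$, so $n>sq$. Therefore
$$sq<n<sq+s.\tag{3.4}$$
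If $s=2$ then $n=2q+1$, so $1-2\alpha+\frac1n=0$ and $\tau_C\le\omega_x\le0$.

Let $s=3$. If the first curve over $x$ is a bridge, then $n=4$, $\alpha=\frac12$ and $\omega_x=0$. By (3.3), $\tau_C=\frac14-m_i\le\alpha'$.

Otherwise we apply Lemma 3.2, with $C$ corresponding to $(1,0)$. Since $q/n\ge\frac15$ by (3.4), we get
$$\tau_C\le\alpha'-\frac qn+\sum_{j=1}^k\frac1{n_j}\le\alpha'-\frac15+\sum_{j=1}^k\frac1{n_j}.$$
We have $\alpha>\frac13$, so Lemma 3.2(a) gives $u_k\le2$ and $k\le1$. For $k=0$ we are done. For $k=1$ we have $u_0=1$ and $u_1=2$, so $w_1$ is odd. Hence $n_1=2w_0-w_1\ge w_1+2$ is odd, and it remains to exclude $n_1=3$.

Suppose $n_1=3$. Then the fiber over $x$ consists of the curves with vectors $(2,1)$, $(1,1)$, $(1,2)$. The bridge $(2,1)$ joins $C$, which is a $(-5)$-curve on $Y$, with a $(-3)$-curve. Both are connected components of $D$, so their weights are $\frac25$ and $\frac23$. By (3.2), the degree of $P$ on this bridge is $1-\frac25-\frac23<0$; a contradiction. ∎

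### 3C. Proof of Proposition 3.1.

Let $\mathcal C$ be the set of core components which are not leaves. Since there is a bridge over every center of $Y\to Y'$, core components lying in one connected component of $D$ are connected to each other through nodes of $D'$ which are not centers. Two leaves never meet. Thus a connected component of quotient type either lies over a node of $D'$, or has a leaf as its only core component, or contains a member of $\mathcal C$. It follows that
$$\Theta=\sum_{C\text{ leaf}}\tau_C+{\sum_x}'\,\omega_x+{\sum_G}'\,\frac1{n(G)}-2\sum_{C\in\mathcal C}a_C,\tag{3.5}$$
where $x$ runs over the nodes of $D'$ lying on no leaf, and $G$ over the connected components of quotient type containing a member of $\mathcal C$.

By Lemmas 3.3 and 3.4, the first sum in (3.5) is at most $\sum_{C\in\mathcal C}a_C$.

Consider the graph whose vertices are the members of $\mathcal C$ of positive weight, and whose edges are the nodes of $D'$ joining them which are not centers. By Lemma 2.2(b) it is a forest. Choose a root in each of its trees.

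If $x$ in (3.5) is not an edge, then $\omega_x\le0$ by Section 3A. If it is an edge, then by (3.1) $\omega_x$ is at most the weight of its endpoint farther from the root. Each $G$ in (3.5) contains a root, whose weight is at least $1/n(G)$ by Lemma 2.2(d). No vertex has been used twice, so the second and third sums in (3.5) add up to at most $\sum_{C\in\mathcal C}a_C$. Hence $\Theta\le0$. ∎

## 4. Global bounds and their sharpness

Since $P$ is nef and $P\cdot(K+B)=P\cdot(K+D)=v$, we have $P\cdot K\le v$ and $P\cdot N\le2v$.

### 4A. Non-negative Kodaira dimension.

**Proposition 4.1.** *Assume $\kappa(Y)\ge0$. If $\kappa(Y)=1$ and the elliptic fibration of $Y$ has type $(1,d)$ with $d\le2$, then $d\ge1$ and*
$$e_{\rm orb}<\frac{12}d\,v+48-2d.$$
*In all other cases $e_{\rm orb}\le5v+36$.*

**Proof.** Let $\sigma\colon Y\to S$ be the contraction onto the minimal model. The divisor $Z=\sigma^*K_S$ is nef and $K=Z+\sum E_i$. Hence
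$$K\cdot N\ge Z\cdot N-\#I,\qquad \sum_i m_i\le v-P\cdot Z,\qquad Z\cdot N=Z^2+P\cdot Z+A\cdot Z .$$
By Proposition 3.1, $\Omega+\#I\le\sum_i m_i$. Substituting into (2.1), we obtain
$$e_{\rm orb}\le c_2(S)+2(v-P\cdot Z)-A\cdot Z.\tag{4.1}$$
Note also that $Z^2\le Z^2+B\cdot Z=P\cdot Z\le v$.

If $\kappa(Y)=0$ then (4.1) gives $e_{\rm orb}\le2v+24$. If $\kappa(Y)=2$ then $c_2(S)\le5Z^2+36$ by the classical Noether inequality, so $e_{\rm orb}\le5v+36$.

Let $\kappa(Y)=1$ and let $\Phi$ be a general elliptic fiber. We have $c_2(S)=12\chi$. By the canonical bundle formula, $Z\equiv\lambda\Phi$ with $\lambda>0$ and $\lambda\ge\chi-2$. Put $\theta=A\cdot\Phi$. Then $d-\theta=P\cdot\Phi>0$, so $d\ge1$. A horizontal component $H$ of $D$ is not $\sigma$-exceptional, so $K\cdot H\ge Z\cdot H\ge\lambda$. Lemma 2.2(c) now gives $\theta\le2d/(\lambda+2)$. From (4.1) we get
$$e_{\rm orb}\le12\lambda+24+2(v-P\cdot Z)-\lambda\theta,\qquad P\cdot Z=\lambda(d-\theta).\tag{4.2}$$

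For $d\le2$ we substitute $\lambda=(P\cdot Z+\lambda\theta)/d$ and use $\lambda\theta<2d$:
$$e_{\rm orb}\le\frac{12}dv+24+\Big(\frac{12}d-1\Big)\lambda\theta<\frac{12}dv+48-2d.$$

For $d\ge3$ we have $5P\cdot Z\ge15\lambda^2/(\lambda+2)>12\lambda-12$, because $\lambda^2-4\lambda+8>0$. Then (4.2) gives $e_{\rm orb}\le5v+36$. ∎

### 4B. Negative Kodaira dimension.

**Proposition 4.2.** *Assume $\kappa(Y)=-\infty$. Then either $e_{\rm orb}\le5v+30$, or $Y$ has a fibration of type $(0,3)$ and $e_{\rm orb}<12v+43$.*

**Proof.** We have $\chi\le1$. Since $P$ is big, there is a smallest real number $t\ge1$ for which $K+tP$ is pseudo-effective. A curve on which $K+tP$ is negative has negative self-intersection and negative canonical degree, so it is a $(-1)$-curve. The direct image of $P$ under its contraction is again nef and big. Repeating this, we get a morphism $\sigma\colon Y\to S$ such that $K_S+tP_S$ is nef, where $P_S=\sigma_*P$, and $tm_i<1$ for all $i$. Write
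$$K+tP=Q+R,\qquad Q=\sigma^*(K_S+tP_S),\qquad R=\sum_i(1-tm_i)E_i .$$
By Lemma 2.4 and Proposition 3.1,
$$-R\cdot N\le\sum_{i\in I}(1-tm_i)\le\sum_{i\in I}(1-m_i)\le-\Omega .$$
Substituting $K=Q+R-tP$ into (2.1) gives
$$e_{\rm orb}\le12+(1+2t)v-Q\cdot N.\tag{4.3}$$

If $t=1$ then $N=Q+R+A$, so $Q\cdot N\ge0$ and $e_{\rm orb}\le3v+12$.

Assume $t>1$. Then $Q$ is not big. By the base point free theorem [BCHM10, Theorem 3.9.1], a nef $\mathbb R$-divisor on $S$ whose difference with $K_S$ is nef and big is semiample. Hence either $Q\equiv0$, or $Q\equiv c\Phi$, where $c>0$ and $\Phi$ is the pullback of a general fiber of a fibration of $S$.

If $Q\equiv0$ then $t^2v\le t^2P_S^2=K_S^2\le9$, and (4.3) gives $e_{\rm orb}\le v+30$.

Let $Q\equiv c\Phi$. Then $K\cdot\Phi=-tP\cdot\Phi<0$, so $\Phi\cong\mathbb P^1$, $P\cdot\Phi=2/t$ and $B\cdot\Phi=2+2/t$. In particular, $d=D\cdot\Phi\ge3$. We have $Q\cdot N=c(d-4)$ and
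$$t^2v\le t^2P_S^2=K_S^2+4c\le8+4c.\tag{4.4}$$
A horizontal component $H$ of $D$ of positive weight satisfies $K\cdot H=(Q+R)\cdot H\ge c$. By Lemma 2.2(c), $B\cdot\Phi\ge dc/(c+2)$, that is,
$$\Big(d-2-\frac2t\Big)c\le4+\frac4t.\tag{4.5}$$

Consider the case $d\ge4$. Then (4.3) gives $e_{\rm orb}\le5v+12+(2t-4)v$, and we may assume $t>2$. By (4.5) we have $c<6$, so $t^2v<32$ by (4.4). Since $(2t-4)/t^2\le\frac14$, we get $e_{\rm orb}\le5v+20$.

Consider the case $d=3$. Now (4.3) reads $e_{\rm orb}\le12+(1+2t)v+c$. We have
$$\frac{2c}t=P\cdot Q\le P\cdot(K+tP)\le(1+t)v.$$
If $t\le\frac83$ then $c\le\frac{44}9v$, so $e_{\rm orb}\le12+\frac{101}9v<12v+12$.

If $t>\frac83$ then $c<22$ by (4.5), so $t^2v<96$ by (4.4). Since $(2t-11)/t^2\le\frac1{11}$, we have $(2t-11)v<9$. Hence $e_{\rm orb}<12v+12+9+22$. ∎

### 4C. Existence of extremal surfaces.

**Example 4.3.** Fix $k\ge3$. For $d\in\{1,2\}$ we take an elliptic surface $Y\to\mathbb P^1$ with $\chi=k$, $K\equiv(k-2)\Phi$, and a divisor $D$ consisting of $d$ disjoint sections of self-intersection $-k$.

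For $d=1$, let $Y$ be a general Weierstrass fibration with $\chi=k$, and let $D$ be its zero section. All fibers are irreducible.

For $d=2$, let $\Sigma$ be a section of the Hirzebruch surface $\mathbb F_k$ with $\Sigma^2=k$. Let $Y$ be the double cover branched along a smooth member of $|4\Sigma|$, and let $D$ be the preimage of the negative section.

Let $X$ be obtained by contracting $D$, and put $\Delta=0$. Then $X$ has $d$ singular points, of type $\frac1k(1,1)$, and $P\equiv\frac{k-2}k(D+k\Phi)$. This divisor is nef and big, and it is orthogonal only to the components of $D$. So $K_X$ is ample. We compute
$$v=\frac{d(k-2)^2}k,\qquad e_{\rm orb}=12k-2d+\frac dk,\qquad e_{\rm orb}-\frac{12}dv=48-2d-\frac{48-d}k .$$

**Proof of Theorems 1.2 and 1.3.** The inequalities and the list of cases follow from Propositions 4.1 and 4.2. The assertions on existence and optimality follow from Example 4.3 with $k\to\infty$. ∎

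## 5. Geometric consequences

**Proof of Corollary 1.4.**

(a) By [Ale94], volumes of log canonical surfaces of general type with reduced boundary are bounded below by a constant $v_0>0$. By [Lan03, Theorem 0.1], $v\le3e_{\rm orb}$. Thus $\frac13\le e_{\rm orb}/v<12+46/v_0$.

(b) Let $(V,T)$ be a log smooth completion of $U$ and let $f\colon(V,T)\to(X,\Delta)$ be the morphism onto its log canonical model. Then $v=\operatorname{vol}(U)$. Put $W=U\cap\operatorname{Exc}f$. The Euler characteristic of a curve is at most the sum of those of its irreducible components, so $e(W)\le0$. The surface $U\setminus W$ is isomorphic to the complement of a finite set in $X\setminus(\Delta\cup\operatorname{Sing}X)$. Hence $e(U)\le e_{\rm orb}$, and Theorem 1.2 applies.

(c) The metric exists by [Kob85], and its volume is $2\pi^2v$. The Gauss–Bonnet formula for Einstein orbifolds gives $\int_X|\mathrm{Rm}|^2=8\pi^2e_{\rm orb}$. Now use Theorem 1.2.

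(d) Here $A=0$ and $v$ is an integer. For $\kappa(X)=0$ the claim follows from (4.1). For $\kappa(X)=1$ it follows from (4.2), since $\lambda\le P\cdot Z\le v$. Let $\kappa(X)=2$. If $v\ge2$ then $5v+36\le12v+24$. If $v=1$ then $Z^2=P\cdot Z=1$, so $\chi\le3$ and (4.1) gives $e_{\rm orb}\le c_2(S)\le35$. ∎

| $\kappa(Y)$ | fibration | bound on $e_{\rm orb}$ | optimal by |
|---|---|---|---|
| $2$ | | $\le5v+36$ | smooth surfaces on the Noether line |
| $1$ | type $(1,1)$ | $<12v+46$ | Example 4.3, $d=1$ |
| $1$ | type $(1,2)$ | $<6v+44$ | Example 4.3, $d=2$ |
| $1$ | type $(1,d)$, $d\ge3$ | $\le5v+36$ | |
| $0$ | | $\le2v+24$ | |
| $-\infty$ | none of type $(0,3)$ | $\le5v+30$ | |
| $-\infty$ | type $(0,3)$ | $<12v+43$ | |

**Table 1.** Bounds for minimal log surfaces of general type. Optimality is claimed only where indicated.
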